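\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sat}{\operatorname{sat}}

\title{A short proof of the F\"uredi--Kim bounds\\ for cycle-saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi and Kim proved that
$(1+\frac1{k+2})n-1<\sat(n,C_k)<(1+\frac1{k-4})n+\binom{k-4}2$
for $k\ge7$ and $n\ge 2k-5$. We give a short, self-contained proof.
The lower bound comes from one degree count in the union of the cycles
shorter than $k$. The argument also improves $k+2$ to $k+1$.
\end{abstract}

\section{Introduction}

A graph is \emph{$C_k$-saturated} if it has no cycle of length $k$ and any two
nonadjacent vertices are joined by a path of length $k-1$. Lengths count edges.
Let $\sat(n,C_k)$ be the least number of edges in such a graph on $n$ vertices.

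\paragraph{Known results.}
Barefoot, Clark, Entringer, Porter, Sz\'ekely and Tuza~\cite{BCE} gave lower
and upper bounds of the form $n+cn/k$, and Gould, {\L}uczak and
Schmitt~\cite{GLS} improved the upper bound. F\"uredi and
Kim~\cite[Theorem~2.1]{FK} proved that, for all $k\ge7$ and $n\ge2k-5$,
\begin{equation}\label{eq:FK}
 \Bigl(1+\frac1{k+2}\Bigr)n-1<\sat(n,C_k)<\Bigl(1+\frac1{k-4}\Bigr)n+\binom{k-4}2 .
\end{equation}
To our knowledge these are still the best bounds valid in this whole range
(see the recent summary in~\cite{LWG}), and theirs is the only proof.
For each fixed even $k\ge28$, Mohammadian, Poursoltani and
Tayfeh-Rezaie~\cite{MPT} showed that $\sat(n,C_k)=(1+\frac1{k-4})n+O(1)$.
They use the upper bound in~\eqref{eq:FK} and a much longer discharging argument.

We prove the following theorem, which contains~\eqref{eq:FK}.

\begin{theorem}\label{thm}\leavevmode
\begin{itemize}
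\item[\rm(a)] If $k\ge5$ and $n\ge3$, then
 $\sat(n,C_k)\ge\bigl(1+\frac1{k+1}\bigr)n-1$.
\item[\rm(b)] If $k\ge7$ and $n\ge2k-5$, then
 $\sat(n,C_k)<\bigl(1+\frac1{k-4}\bigr)n+\binom{k-4}2$.
\end{itemize}
\end{theorem}

\paragraph{What is new.}
The main contribution is the proof of~(a). The lower bound in~\cite{FK} has
three ingredients. The first is a structure lemma quoted from~\cite{BCE},
which includes a bound on paths of vertices of degree two. The second is an
edge bound for semisaturated graphs of minimum degree at least two, proved by
a case analysis of returning paths, short cycles, chords and diagonal paths.
The third is a partition of the vertices into five classes, used to combine
three inequalities.

We replace these by one observation. If $S$ is the union of all cycles shorter
than $k$, then the graph has at most $3(|E(S)|-|V(S)|)$ leaves. A greedy
covering by cycles then finishes the proof, and gives a slightly better constant.

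The graph used for~(b) is that of F\"uredi and Kim. We only streamline its
verification. Ideas taken from earlier work are credited where they occur, but
no result on saturation is assumed.

\section{The lower bound}

Write $v(F)$ and $e(F)$ for the numbers of vertices and edges of a graph $F$.
The dimension of its cycle space is
\[
 \mu(F)=e(F)-v(F)+(\text{number of components of }F).
\]
Thus $\mu$ is monotone under inclusion, and adding to $F$ a cycle not contained
in $F$ increases $\mu$ by at least one.

Let $G$ be $C_k$-saturated, with $k\ge5$ and $n\ge3$ vertices. Since $G$ is
connected, Theorem~\ref{thm}(a) says exactly that $n\le(k+1)\mu(G)$.
We use the following fact twice.

\begin{quote}
$(*)$\quad\emph{Let $uvw$ be a path, and let $P$ be a $u$--$w$ path of length
$\ell\ne2$. Then $v$ lies on a cycle of length $\ell+2$, or some edge at $v$
other than $vu$ and $vw$ lies on a cycle of length at most $\ell$.}
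\end{quote}
Indeed, if $P$ avoids $v$, the first alternative holds. Otherwise $v$ splits
$P$ into two segments. One of them, say the one ending at $u$, has length
between $2$ and $\ell-1$, and we close it with the edge $uv$.

First, \emph{every non-leaf of $G$ lies on a cycle of length at most $k+1$}.
To see this, take two of its neighbours. They are joined by a path of length
$1$ or $k-1$, so $(*)$ applies. (This is the argument of~\cite[Claim~8.1]{FK}.)

It remains to deal with the leaves. Call a cycle \emph{short} if its length is
at most $k-1$. Let $S$ be the union of the short cycles of $G$; it may be empty.
Every vertex $z$ of $S$ has $d_S(z)\ge2$. The next proof refines an observation
of~\cite{BCE} on degrees near a leaf, by measuring these degrees in $S$ rather
than in $G$.

\begin{lemma}\label{lem:leaves}
The number $L$ of leaves of $G$ satisfies $L\le3\bigl(e(S)-v(S)\bigr)$.
\end{lemma}

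\begin{proof}
Let $x$ be a leaf with neighbour $y$. Every vertex $w\ne x,y$ is joined to $x$
by a path of length $k-1$, hence to $y$ by a path of length $k-2\ge3$. In
particular, every edge at $y$ other than $xy$ lies on a short cycle. There is
such an edge, as $G$ is connected and $n\ge3$. So $y\in V(S)$, and $x$ is the
only leaf at $y$.

Let $z\in N_S(y)$, and pick $w\in N_S(z)\setminus\{y\}$. Apply $(*)$ to the
path $yzw$ with $\ell=k-2$. Since $G$ has no $k$-cycle, a third edge at $z$
lies on a short cycle. Thus $d_S(z)\ge3$.

Now consider the identity
\[
 e(S)-v(S)=\sum_{z\in V(S)}\Bigl(\frac{d_S(z)}2-1\Bigr)
 =\sum_{y\in V(S)}\ \sum_{z\in N_S(y)}\Bigl(\frac12-\frac1{d_S(z)}\Bigr).
\]
All terms on the right are nonnegative. Each of the $L$ vertices $y$ adjacent
to a leaf contributes at least two terms, each at least $1/6$. So the sum is
at least $L/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
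Build $S$ from the empty graph by adding short cycles one at a time, each
containing a new edge. Every step adds at most $k-1$ edges and increases
$\mu$, so
\[
 e(S)\le(k-1)\mu(S).
\]
Let $R$ be the number of non-leaves outside $S$. Continue by adding cycles of
length at most $k+1$, each containing a new vertex, until these $R$ vertices
are covered. Every step adds at most $k+1$ vertices and increases $\mu$, so
\[
 R\le(k+1)\bigl(\mu(G)-\mu(S)\bigr).
\]
By Lemma~\ref{lem:leaves} and the inequality $e(S)-v(S)\le\mu(S)$,
\begin{align*}
 n=v(S)+L+R&\le e(S)+2\bigl(e(S)-v(S)\bigr)+R\\
 &\le(k+1)\mu(S)+R\le(k+1)\mu(G).\qedhere
\end{align*}
\end{proof}

\section{The upper bound}

Let $k\ge7$ and $n\ge2k-5$. Write $n=(k-1)+t(k-4)+r$ with $t\ge1$ and
$0\le r\le k-5$.

The \emph{core} $K$ has $k-1$ vertices. It consists of two disjoint cliques
$A=\{a,a'\}$ and $C$, where $|C|=k-5\ge2$, and two nonadjacent vertices $b,b'$,
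each joined to all of $A\cup C$. There are no edges between $A$ and $C$.
Following~\cite{FK}, form an $n$-vertex graph $H$ from $K$ by adding $t$
internally disjoint $a$--$a'$ paths of length $k-3$, called \emph{threads},
and attaching one leaf to each of $r$ vertices of $C$.

We have $e(K)-v(K)=1+\binom{k-5}2+2(k-3)-(k-1)=\binom{k-4}2+1$. Each thread
raises $e-v$ by one, and a leaf does not change it. Since $n>(t+1)(k-4)$,
\[
 e(H)=n+t+1+\binom{k-4}2<\Bigl(1+\frac1{k-4}\Bigr)n+\binom{k-4}2 .
\]
So it suffices to show that $H$ is $C_k$-saturated.

\begin{lemma}\label{lem:core}
Any two distinct vertices of $K$, other than the pair $b,b'$, are joined in
$K$ by paths of all lengths $4,\dots,k-2$.
\end{lemma}

\begin{proof}
Up to symmetry, the two vertices are the ends of one of the following paths of
length $4$, where $c,c'\in C$:
\[
 a\,b\,c\,b'a',\qquad a\,a'b'c\,b,\qquad a\,b\,a'b'c,\qquad
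 b\,a\,a'b'c,\qquad c'b\,a\,b'c .
\]
Insert the unused vertices of $K$ one at a time. Those of $C$ go between $b'$
and $c$, and in the last path $a'$ goes between $a$ and $b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Since $v(K)=k-1$, a $k$-cycle in $H$ would consist of a thread and an
$a$--$a'$ path of length $3$. There is no such path, because threads have
length at least $4$ and $bb'$ is not an edge. So $H$ has no $k$-cycle.

Now let $x,y$ be nonadjacent. We find an $x$--$y$ path of length $k-1$.

\smallskip\noindent
\emph{Case 1: both lie in $K$.} Up to symmetry, the pair is $b,b'$ or $a,c$
with $c\in C$. Take a thread $T$ and use $b\,aTa'\,b'$ or $aTa'\,b\,c$.

\smallskip\noindent
\emph{Case 2: each lies on a thread, possibly as an end.} Number the vertices
of each thread $0,\dots,k-3$ from $a$ to $a'$. Let $x,y$ have numbers
$i\le j$. Then $j-i\le k-4$, because $aa'$ is an edge.

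If $j-i\ne1$, then $K$ has an $a$--$a'$ path of length $j-i+2$: take $aba'$ if
$i=j$, and use Lemma~\ref{lem:core} otherwise. Go from $x$ back to $a$, along
this path to $a'$, and back along the thread of $y$ to $y$. The length is
$i+(j-i+2)+(k-3-j)=k-1$.

If $j-i=1$, then $x,y$ are inner vertices of different threads. Go from $x$
forward to $a'$, along the edge $a'a$, and forward to $y$. The length is
$(k-3-i)+1+j=k-1$.

\smallskip\noindent
\emph{Case 3: one of them, say $y$, lies on no thread, and they are not both
in $K$.} Take shortest paths from $x$ and from $y$ to $K$. Let them end at $p$
and $q$, and let $s$ be their total length, so that $1\le s\le\frac{k-3}2+1$.
The two paths are disjoint, since otherwise $x,y$ would be a leaf and its
neighbour. Also $\{p,q\}\ne\{b,b'\}$, since $b$ and $b'$ have no neighbours
outside $K$.

We need a $p$--$q$ path in $K$ of length $\ell=k-1-s$, where
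$\frac{k-1}2\le\ell\le k-2$. Lemma~\ref{lem:core} provides one unless
$\ell=3$. In that event $k=7$, $x$ is the midpoint of a thread, and $y$ is a
leaf. Then we may take $p=a$, we have $q\in C$, and the path $a\,a'b\,q$ works.
\end{proof}

\end{document}
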